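\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ol}{\overline}
\newcommand{\dR}{{\mathrm{dR}}}
\newcommand{\crys}{{\mathrm{crys}}}
\newcommand{\et}{{\mathrm{\acute{e}t}}}
\newcommand{\red}{{\mathrm{red}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dlog}{dlog}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemm}{Lemma}[section]
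\newtheorem{theo}[lemm]{Theorem}
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{cor}[lemm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{reco}[lemm]{Recollection}
\newtheorem{exam}[lemm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Differential forms detect affineness in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Serre and Peternell asked whether the vanishing of higher Hodge cohomology
forces a manifold to be Stein, or a smooth variety to be affine. For varieties
in characteristic zero this fails even if every tensor bundle is acyclic.

We show that in positive characteristic, and over $\ZZ$, acyclicity of the
tensor bundles does imply affineness. Acyclicity of the sheaves $\Omega^j$ is
enough when the global $1$-forms are a finitely generated module over the global
functions. We do not know whether this last hypothesis can be removed.
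\end{abstract}

\maketitle

\section{Introduction}

By Serre's criterion \cite{Ser57}, a variety is affine exactly when all of its
coherent sheaves are \emph{acyclic}, that is, have no higher cohomology. A smooth
variety comes with some preferred sheaves, and one would like to know whether
testing these is enough. Serre asked in \cite{Ser53} whether a complex manifold
$X$ with
\begin{equation}\label{eq:hodge}
H^i(X,\Omega^j)=0\qquad\text{for all } i>0,\ j\geq 0
\end{equation}
is Stein, and Peternell \cite{Pet91} asked whether a smooth algebraic variety
satisfying \eqref{eq:hodge} is affine.

Over $\mathbb{C}$ the algebraic question has a negative answer. Mohan Kumar
\cite{MK93} classified the counterexamples of dimension two, and Zhang
\cite{Zha05} studied those of dimension three. The simplest one is the universal
vector extension of an elliptic curve. Its tangent bundle is trivial, so testing
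more tensor bundles is of no help, and all of its Hodge cohomology groups are
finite dimensional. This leads to the problem, stated in \cite{Zha06}, of finding
what has to be added to \eqref{eq:hodge} to obtain affineness.

In this paper we give two answers in characteristic $p$, valid in every
dimension. Neither assumes the existence of a single nonconstant function, and
both are false in characteristic zero. A \emph{variety} is a separated scheme of
finite type over a field. It need not be connected or quasi-projective.

\begin{theorem}[{Theorem~\ref{theo:tensor}}]\label{theo:A}
Let $X$ be a smooth variety of pure dimension $n$ over a field of characteristic
$p>0$. Then $X$ is affine if and only if
\[
H^i\bigl(X,\ \Omega^{j_1}\otimes\dots\otimes\Omega^{j_r}\otimes(\Omega^n)^{\otimes -m}\bigr)=0
\]
for all $i>0$ and all $r,m,j_1,\dots,j_r\geq 0$.
\end{theorem}

We deduce this from a criterion which only involves $\OO$ and $\Omega^1$.

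\begin{theorem}[{Theorem~\ref{theo:hodge}}]\label{theo:B}
A smooth variety $X$ over a field of characteristic $p>0$ is affine if and only
if
\begin{enumerate}
\item[(V)] $H^i(X,\OO)=0$ for all $i>0$, and $H^1(X,\Omega^1)=0$; and
\item[(F)] $H^0(X,\Omega^1)$ is a finitely generated $\OO(X)$-module.
\end{enumerate}
\end{theorem}

When $\Omega^1$ is free this becomes a statement about $\OO$ alone.

\begin{corollary}\label{cor:parallel}
In characteristic $p>0$, a smooth variety with trivial tangent bundle is affine
if and only if its structure sheaf is acyclic.
\end{corollary}

Both theorems also hold for smooth separated schemes of finite type over a
finitely generated ring, Cor.~\ref{cor:arithmetic}. So a smooth complex variety
is affine if and only if the conditions hold for some model of it over such a
ring. The same method shows that nothing in characteristic $p$ imitates the de
Rham cohomology of complex affine space.

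\begin{theorem}[{Theorem~\ref{theo:dR}}]\label{theo:C}
A nonempty smooth variety $X$ over a field of characteristic $p>0$ with
$H^1_{\dR}(X)=H^2_{\dR}(X)=0$ has dimension zero.
\end{theorem}

These results fall short of a full answer to the characteristic $p$ version of
Peternell's question. By Theorem~\ref{theo:B} that question is equivalent to
asking whether \eqref{eq:hodge} implies (F), and we cannot decide this, even for
surfaces. In \S\ref{sec:post} we prove some constraints on a possible
counterexample. In particular, a surface with trivial canonical bundle is never
one, whereas all of Mohan Kumar's non-affine surfaces have trivial canonical
bundle.

Here is the plan of the proof. We have to show that each closed fibre $Z$ of
$X\to\Spec\OO(X)$ is a point. A priori the target is not Noetherian, the map is
not flat, and $Z$ is singular. Nevertheless, acyclicity of $\OO$ controls the
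Witt vector cohomology of $Z$ up to a fixed power of Frobenius,
\S\ref{sec:fibres}. It follows that a nonzero section of an infinitely
$p$-divisible line bundle on $Z$ vanishes nowhere, \S\ref{sec:divisible}. On the
other hand, the Cartier operator produces $p$th roots of every line bundle,
\'etale locally on $\Spec\OO(X)$, \S\ref{sec:roots}. In \S\ref{sec:affine} we
apply these two facts to the divisor complementary to an affine open.
Background is recalled in \S\ref{sec:review}, and Appendices \ref{app:descent}
and \ref{app:witt} contain the facts that we need about descent and about curves
in abelian varieties.

\emph{Related work.} The closest earlier argument is that of Holschbach, Schmidt
and Stix \cite{HSS14}, who proved that an \'etale contractible smooth variety in
characteristic $p$ is a point. The idea of playing divisibility of the Picard
group against the absence of functions is taken from there, where divisibility
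comes from Kummer theory at a prime $\ell\neq p$. Theorem~\ref{theo:C} is a de
Rham counterpart of their theorem. For proper varieties the use of the operator
$C-1$ to study $\Pic/p$ is classical, see \cite{Ill79}. The computation in
\S\ref{sec:divisible} follows the description of the Picard $1$-motive by means
of a hypercovering, \cite{BVS01}. The criteria proposed in \cite{Zha06} concern
characteristic zero, and the main one assumes that $X$ has $\dim X$ algebraically
independent functions. For algebraic groups, a related difference between the
characteristics is known: an anti-affine group in characteristic $p$ is
semi-abelian, \cite{Bri09}.

\section{Review of affinisation and the Cartier operator}\label{sec:review}

From now on $k$ is a field of characteristic $p>0$. Differential forms are taken
relative to the base, and cohomology is Zariski cohomology unless indicated
otherwise. The letter $F$ denotes the $p$th power map on a sheaf of
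$\FF_p$-algebras, and also the map that it induces on Witt vectors.

\begin{reco}[Affinisation]\label{reco:aff}
Let $X$ be a separated scheme of finite type over a Noetherian ring $R$.
\begin{enumerate}
\item We write $A=\OO(X)$, and call $f\colon X\to\Spec A$ the
\emph{affinisation}. It is a morphism of finite type.
\item\label{item:flat} If $A\to A'$ is flat and $X'=X\times_A\Spec A'$, then
$H^i(X',\sF|_{X'})=H^i(X,\sF)\otimes_AA'$ for every quasi-coherent $\sF$. In
particular $\OO(X')=A'$. If $A\to A'$ is \'etale, then $X'\to X$ is affine and
\'etale, and $\Omega^j_{X'}$ is the pullback of $\Omega^j_X$.
\item\label{item:bc} If $\sF$ is quasi-coherent, $R$-flat and acyclic, then it
stays acyclic after any base change $R\to R'$, and its module of sections becomes
$H^0(X,\sF)\otimes_RR'$. Indeed, the \v{C}ech complex of a finite affine covering
is a bounded complex of flat modules which is exact in positive degrees.
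\end{enumerate}
\end{reco}

\begin{lemm}\label{lemm:qf}
In the situation of Recollection~\ref{reco:aff}, suppose that $\OO_X$ is acyclic
and that the fibre of $f$ through each closed point of $X$ has dimension zero.
Then $X$ is affine.
\end{lemm}

\begin{proof}
The closed subscheme $X\times_AX$ of the Noetherian scheme $X\times_RX$ is cut
out by the functions $a\otimes1-1\otimes a$ with $a\in A$, hence by finitely many
of them. So $X\times_AX=X\times_{A_0}X$ for some finitely generated
$R$-subalgebra $A_0\subseteq A$. Taking fibres of the first projection, we see
that $X\to\Spec A_0$ is quasi-finite at every closed point. The quasi-finite
locus is open, so it is all of $X$. By Zariski's main theorem $X$ is
quasi-affine.

Choose $g_1,\dots,g_s\in A$ whose nonvanishing loci are affine and cover $X$. The
Koszul complex of the $g_i$ is a bounded exact complex of acyclic sheaves, so it
is exact on global sections. Thus the $g_i$ generate the unit ideal of $A$, and
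$X$ is affine.
\end{proof}

\begin{reco}[The Cartier operator, {\cite[0.2.1]{Ill79}}]\label{reco:cartier}
Let $X$ be a smooth variety over a perfect field $k$, and let
$B^j\subseteq Z^j\subseteq\Omega^j$ be the sheaves of locally exact forms and of
closed forms. The following sequences of Zariski sheaves of abelian groups are
exact.
\begin{gather}
0\to\OO\xrightarrow{F}\OO\xrightarrow{d}B^1\to0,\label{eq:B}\\
0\to B^j\to Z^j\xrightarrow{C}\Omega^j\to0,\label{eq:Z}\\
0\to\OO^*\xrightarrow{F}\OO^*\xrightarrow{\dlog}Z^1\xrightarrow{C-1}\Omega^1.\label{eq:log}
\end{gather}
The operator $C$ satisfies $C(a^p\beta)=aC(\beta)$ and commutes with \'etale
pullback.
\end{reco}

\begin{lemm}\label{lemm:root}
Let $X$ be a smooth variety over a perfect field $k$, and let $L$ be a line
bundle with transition functions $g_{uv}$ on an open covering $(U_u)$. Suppose
that there are closed $1$-forms $\alpha_u$ on $U_u$ with
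$\alpha_u-\alpha_v=\dlog g_{uv}$ and $C\alpha_u=\alpha_u$. Then $L$ is a $p$th
power in $\Pic(X)$.
\end{lemm}

\begin{proof}
By \eqref{eq:log} the $\alpha_u$ are sections of $\OO^*/F\OO^*$. So the class of
$L$ maps to zero in $H^1(X,\OO^*/F\OO^*)$, and therefore lies in the image of
$F\colon\Pic(X)\to\Pic(X)$.
\end{proof}

\section{The fibres of the affinisation}\label{sec:fibres}

In this section $k$ is algebraically closed. The fibres of $f$ need not inherit
the acyclicity of $\OO_X$. They do inherit the following weaker property.

\begin{defi}\label{defi:small}
A reduced variety $Z$ is \emph{small} if $\OO(Z)=k$ and there is an integer
$e\geq0$ such that $F^e$ kills $H^1(Z,W_n\OO)$ for every $n\geq1$.
\end{defi}

It matters that $e$ is independent of $n$. Otherwise a supersingular elliptic
curve would be small.

\begin{prop}\label{prop:fibre}
Let $X$ be a variety with $\OO_X$ acyclic, and let $x\in X(k)$. Then the reduced
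fibre $Z$ of $f$ through $x$ is small.
\end{prop}

\begin{proof}
Let $\m\subseteq A$ be the ideal of functions vanishing at $x$, so that
$A=k\oplus\m$. Let $Y\subseteq X$ be the closed subscheme defined by $\m\OO_X$,
so that $Z=Y_{\red}$. Choose $t_1,\dots,t_N\in\m$ generating $\m\OO_X$. Let
$P=k[T_1,\dots,T_N]$ map to $A$ by $T_i\mapsto t_i$, and to $k$ by
$T_i\mapsto0$. The bar construction
\[
\sB_q(U)=\OO(U)\otimes_kP^{\otimes q}\otimes_kk
\]
is a presheaf of simplicial commutative $k$-algebras on $X$. For $U$ affine we
have $\pi_q\sB(U)=\Tor_q^P(\OO(U),k)$. This equals $\OO_Y(U)$ for $q=0$ and
vanishes for $q>N$.

Fix a finite affine covering of $X$. For a simplicial abelian presheaf
$\mathcal{G}$ let $\HH^*(\mathcal{G})$ be the cohomology of the total complex of
the alternating \v{C}ech complexes, with $\check C^a(\mathcal{G}_q)$ placed in
degree $a-q$. Since $a$ is bounded, both spectral sequences of this double
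complex converge. We have
$\check H^a(\sB_q)=H^a(X,\OO)\otimes P^{\otimes q}=0$ for $a>0$. Hence
$\HH^0(\sB)=A\otimes_Pk$ and $\HH^i(\sB)=0$ for $i>0$. The exact sequences
$0\to\sB\to W_n\sB\to W_{n-1}\sB\to0$ now give
\begin{equation}\label{eq:derived}
\HH^1(W_n\sB)=0\qquad\text{for all } n\geq 1.
\end{equation}

Frobenius is zero on $\pi_q\sB(U)$ for $q>0$, cf.\ \cite[\S11]{BS17}. Indeed, it
factors through the multiplication map $\sB(U)^{\times p}\to\sB(U)$, which
vanishes on each coordinate axis, and the axes generate $\pi_q$ of the product.
As a pointed simplicial set, $W_n\sB(U)$ is $\sB(U)^{\times n}$, with $F$ acting
coordinatewise. So for $U$ affine $\pi_qW_n\sB(U)$ is $W_n\OO_Y(U)$ when $q=0$,
is killed by $F$ when $q>0$, and vanishes when $q>N$.

Consider the $F$-equivariant spectral sequence
\[
E_2^{a,-q}=\check H^a(\pi_qW_n\sB)\ \Longrightarrow\ \HH^{a-q}(W_n\sB).
\]
The row $E_2^{a,0}=H^a(Y,W_n\OO)$ receives no differentials. The only ones that
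can leave it are $d_2,\dots,d_{N+1}$, and $F$ kills their targets. Thus $F^N$
carries $H^a(Y,W_n\OO)$ into the image of $\HH^a(W_n\sB)$. For $a=1$ this shows,
by \eqref{eq:derived}, that $F^N$ kills $H^1(Y,W_n\OO)$. For $a=0$ and $n=1$ it
shows that the $p^N$th power of any function on $Y$ comes from $A$, and so lies
in $k$.

Finally, for some $c$ the ring map $F^c\colon\OO_Z\to\OO_Z$ factors through
$\OO_Y$. So $F^{N+c}$ kills every $H^1(Z,W_n\OO)$ and carries $\OO(Z)$ into $k$.
As $Z$ is reduced and nonempty and $k$ is perfect, $\OO(Z)=k$.
\end{proof}

\begin{prop}\label{prop:alb}
Let $Z$ be small. Then $H^1_{\et}(Z,\FF_p)=0$, and every morphism from $Z$ to an
abelian variety is constant.
\end{prop}

\begin{proof}
The map $F-1$ is surjective on $\OO(Z)=k$ and injective on $H^1(Z,\OO)$. The
Artin--Schreier sequence gives the first claim.

Let $a\colon Z\to B$ be a morphism to an abelian variety. Using Nagata
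compactification and the closure of the graph of $a$, choose a dense open
immersion $j\colon Z\to\ol Z$ into a reduced proper variety to which $a$ extends.
After replacing $\ol Z$ by its normalisation in $Z$, which is finite over it, we
may assume that $\OO_{\ol Z}$ is integrally closed in $j_*\OO_Z$.

We claim that $H^1(\ol Z,\OO)\to H^1(Z,\OO)$ is injective. We have
$\OO(\ol Z)=\OO(Z)=k$, and $H^1(\ol Z,j_*\OO_Z)$ injects into $H^1(Z,\OO)$. So
the kernel is the space of polar parts
\[
Q=H^0(\ol Z,\ j_*\OO_Z/\OO_{\ol Z}).
\]
It is finite dimensional because $\ol Z$ is proper, and $F$ acts on it. Hence any
$\xi\in Q$ satisfies a relation $F^s\xi+\sum_{i<s}c_iF^i\xi=0$ with $c_i\in k$.
If $g$ is a local lift of $\xi$ to $j_*\OO_Z$, then
$g^{p^s}+\sum_{i<s}c_ig^{p^i}$ is a section of $\OO_{\ol Z}$. So $g$ is integral
over $\OO_{\ol Z}$, and $\xi=0$. This proves the claim.

On both $Z$ and $\ol Z$ we have $H^0(W_n\OO)=W_n(k)$, so on both the sequences
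\[
0\to H^1(\OO)\to H^1(W_n\OO)\to H^1(W_{n-1}\OO)
\]
are exact. By induction $H^1(\ol Z,W_n\OO)\to H^1(Z,W_n\OO)$ is injective.
Therefore one power $F^e$ kills $H^1(\ol Z,W_n\OO)$ for all $n$.

If $a$ is not constant then, $\ol Z$ being connected, there is a smooth connected
projective curve $\Gamma$ with a map $\Gamma\to\ol Z$ such that $\Gamma\to B$ is
not constant. The maps $H^1(B,W_n\OO)\to H^1(\Gamma,W_n\OO)$ factor through
$H^1(\ol Z,W_n\OO)$, so $F^e$ kills all of their images. This contradicts
Lemma~\ref{lemm:witt}.
\end{proof}

\section{Divisible line bundles on small varieties}\label{sec:divisible}

We keep $k$ algebraically closed. The aim of this section is the following
statement. Behind it is the fact that the Picard group of a small variety becomes
finitely generated on a smooth hypercovering.

\begin{prop}\label{prop:divisible}
Let $Z$ be small, and let $L$ be a line bundle which is a $p^e$th power in
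$\Pic(Z)$ for every $e$. Then any section $s$ of $L$ is either zero or nowhere
vanishing.
\end{prop}

\begin{proof}
By Theorem~\ref{theo:dJ} there is a proper surjection $\pi\colon Z_0\to Z$, where
$Z_0$ is a dense open subscheme of a smooth projective variety $\ol Z_0$. Put
$E=(Z_0\times_ZZ_0)_{\red}$. Altering the components of the closure of $E$ in
$\ol Z_0\times\ol Z_0$, we obtain a proper surjection $Z_1\to E$, where $Z_1$ is
a dense open subscheme of a smooth projective variety $\ol Z_1$, and where the two
projections extend to $d_0,d_1\colon\ol Z_1\to\ol Z_0$. The $\ol Z_i$ may be
disconnected.

\emph{Step 1: locally constant cocycles.} Let $G$ be an abelian group. A function
$c\colon E(k)\to G$ is a \emph{cocycle} if $c(y,y')+c(y',y'')=c(y,y'')$ whenever
$y,y',y''$ lie in one fibre of $\pi$. Let $\check H(G)$ be the group of locally
constant cocycles, modulo those of the form $b(y)-b(y')$ with $b$ locally
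constant on $Z_0$. Then $\check H(G)=H^1(\Hom(K_\bullet,G))$, where $K_q$ is the
free abelian group on the finite set of connected components of the
$(q+1)$-fold fibre power of $Z_0$ over $Z$. Since $H_0(K_\bullet)$ is free,
\[
\check H(G)=\Hom(H_1(K_\bullet),G).
\]
By Lemma~\ref{lemm:descent}(2) and Proposition~\ref{prop:alb} we have
$\check H(\FF_p)=0$. So the finitely generated group $H_1(K_\bullet)$ is finite,
say of order $h$. Thus $h$ kills every $\check H(G)$, and $\check H(k^*)$ is
finite.

\emph{Step 2: the kernel of
$\delta=d_0^*-d_1^*\colon\Pic(\ol Z_0)\to\Pic(\ol Z_1)$ is finitely generated.}
N\'eron--Severi groups are finitely generated, so it is enough to show that
$\delta$ has finite kernel on $\Pic^0(\ol Z_0)$. By duality of abelian varieties,
it is enough to show that
\[
B=\operatorname{coker}\bigl(d_{0*}-d_{1*}\colon\Alb(\ol Z_1)\to\Alb(\ol Z_0)\bigr)
\]
is zero. Here $\Alb$ is the product of the Albanese varieties of the components.

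Choosing a base point on each component gives a morphism $a\colon\ol Z_0\to B$
which sends the base points to $0$ and whose image generates $B$. By the
definition of $B$, the map $ad_0-ad_1$ is constant on each component of
$\ol Z_1$. So the morphism $E\to B$, $(y,y')\mapsto a(y)-a(y')$, has finite
image, and it is a locally constant cocycle. By Step 1 there is a locally
constant $b\colon Z_0\to B$ such that $ha-b$ is constant on the fibres of $\pi$.
By Lemma~\ref{lemm:descent}(1) and Proposition~\ref{prop:alb}, $ha-b$ is
constant. Multiplication by $h$ is finite, so $a$ is constant on each component.
Hence $a=0$ and $B=0$.

\emph{Step 3: finite generation.} Let $\Pi$ be the group of isomorphism classes
of pairs $(M,\theta)$, with $M$ a line bundle on $Z_0$ and
$\theta\colon d_0^*M\cong d_1^*M$ an isomorphism on $Z_1$. Let
$\Pi'\subseteq\Pi$ be the image of $\Pic(Z)$. We show that $\Pi'$ is finitely
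generated by treating the image and the kernel of $\Pi'\to\Pic(Z_0)$ in turn.

We have $\Pic(Z_i)=\Pic(\ol Z_i)/D_i$, where $D_i$ is generated by the finitely
many prime divisors contained in $\ol Z_i\setminus Z_i$. The image of $\Pi'$ in
$\Pic(Z_0)$ lies in the image of $\delta^{-1}(D_1)$, and $\delta^{-1}(D_1)$ is
finitely generated by Step 2.

Let $\Theta\subseteq\OO(E)^*$ be the group of units which are cocycles. Every
element of the kernel of $\Pi'\to\Pic(Z_0)$ lies in the image of the homomorphism
$\Theta\to\Pi$, $\theta\mapsto(\OO,\theta|_{Z_1})$. Taking the divisor of
$\theta|_{Z_1}$ on $\ol Z_1$ maps $\Theta$ to a finitely generated group. If this
divisor is zero then $\theta$ takes finitely many values, so it is locally
constant. The image in $\Pi$ of the locally constant cocycles is a quotient of
the finite group $\check H(k^*)$. So the image of $\Theta$ in $\Pi$ is finitely
generated, and hence so is $\Pi'$.

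\emph{Step 4: conclusion.} The class of $L$ in $\Pi'$ is divisible by every power
of $p$, so it has finite order $m$. This means that $\pi^*L^{\otimes m}$ has a
trivialisation whose two pullbacks to $Z_1$ agree. It turns $\pi^*s^m$ into a
function $g$ on $Z_0$ which is constant on the fibres of $\pi$. By
Lemma~\ref{lemm:descent}(1) a power of $g$ comes from $\OO(Z)=k$. So $g$ is
constant, and the result follows because $\pi$ is surjective and $Z$ is reduced.
\end{proof}

\begin{cor}\label{cor:point}
Let $Z$ be a small closed subvariety of a smooth variety $X$. Suppose that the
restriction to $Z$ of every line bundle on $X$ is a $p^e$th power for every $e$.
Then $Z$ is a point.
\end{cor}

\begin{proof}
As $Z$ is connected we may assume that $X$ is connected. Let $U\subseteq X$ be an
affine open which meets $Z$. Since $X$ is separated, $X\setminus U$ is empty or
of pure codimension one, \cite[21.12.7]{EGAIV}. Since $X$ is smooth, $U$ is
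therefore the nonvanishing locus of a section $s$ of a line bundle. By
Proposition~\ref{prop:divisible}, $s|_Z$ vanishes nowhere. So $Z$ is closed in
$U$, hence affine, and $\OO(Z)=k$.
\end{proof}

\section{Roots of line bundles}\label{sec:roots}

We keep $k$ algebraically closed, and write $M=H^0(X,\Omega^1)$. The obstruction
to extracting a $p$th root of a line bundle will be an element of $M$. We remove
it by solving a system of equations of Artin--Schreier type over $A$. Finite
generation is what makes the system finite.

\begin{prop}\label{prop:roots}
Let $X$ be a smooth variety satisfying \textup{(V)}. Let $\m\subseteq A$ be an
ideal with $A/\m=k$, and suppose that $M_\m$ is a finitely generated
$A_\m$-module. Then for each line bundle $L$ on $X$ there are an \'etale
$A$-algebra $A'$ and an ideal $\m'\subseteq A'$ over $\m$ with $A'/\m'=k$, such
that $L$ becomes a $p$th power on $X'=X\times_A\Spec A'$.
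\end{prop}

\begin{proof}
By (V) and \eqref{eq:B} we have $H^1(X,B^1)=0$. So by (V) and \eqref{eq:Z} the
map $C\colon H^0(X,Z^1)\to M$ is surjective and $H^1(X,Z^1)=0$.

Let $g_{uv}$ be transition functions for $L$. As $H^1(X,Z^1)=0$, there are closed
forms $\alpha_u$ with $\alpha_u-\alpha_v=\dlog g_{uv}$. Since $C$ fixes
$\dlog g_{uv}$, the forms $C\alpha_u-\alpha_u$ glue to an element $\psi\in M$.

Choose $\mu_1,\dots,\mu_r\in M$ generating $M_\m$, and closed forms $\nu_i\in M$
with $C\nu_i=\mu_i$. For a suitable $g\in A\setminus\m$ we can write, in
$M[1/g]$,
\[
\nu_i=\sum_ja_{ij}\mu_j,\qquad\psi=\sum_jb_j\mu_j,\qquad a_{ij},b_j\in A[1/g].
\]
Set
\[
A'=A[1/g][z_1,\dots,z_r]\Big/\Bigl(z_j-\sum_ia_{ij}z_i^p-b_j\ :\ 1\leq j\leq r\Bigr).
\]
The Jacobian matrix of these equations is the identity, so $A'$ is \'etale over
$A$. Modulo $\m$, the map $(z_j)_j\mapsto(z_j-\sum_ia_{ij}z_i^p)_j$ is an \'etale
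endomorphism of the connected algebraic group $\mathbb{G}_{a,k}^r$, so it is
surjective. Thus the equations have a solution in $A/\m=k$, which defines $\m'$.

On $X'$ the form $\beta=\sum_iz_i^p\nu_i$ is closed, and
\[
C\beta-\beta=\sum_j\Bigl(z_j-\sum_ia_{ij}z_i^p\Bigr)\mu_j=\psi .
\]
So the closed forms $\alpha_u-\beta$ are fixed by $C$, and Lemma~\ref{lemm:root}
applies to them.
\end{proof}

\begin{cor}\label{cor:roots}
In the situation of Proposition~\ref{prop:roots}, the restriction of $L$ to the
fibre $Y=X\times_A\Spec A/\m$ is a $p^e$th power for every $e$.
\end{cor}

\begin{proof}
By Recollection~\ref{reco:aff}\eqref{item:flat}, the pair $(X',\m')$ satisfies
the hypotheses of Proposition~\ref{prop:roots} again. The fibre of $X'$ over
$\m'$ maps isomorphically to $Y$. Write $L|_{X'}=L_1^{\otimes p}$, and apply
induction on $e$ to $(X',\m',L_1)$.
\end{proof}

\section{Affineness criteria}\label{sec:affine}

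We can now put the pieces together. The field $k$ is again an arbitrary field of
characteristic $p>0$. We start with a statement about one fibre.

\begin{theo}\label{theo:local}
Let $X$ be a smooth variety satisfying \textup{(V)}, let $x\in X$ be any point,
and put $\p=f(x)$. If $H^0(X,\Omega^1)_\p$ is a finitely generated $A_\p$-module,
then $f^{-1}(\p)=\{x\}$.
\end{theo}

\begin{proof}
Let $k'$ be an algebraic closure of the residue field of $x$, and let $x'$ be the
resulting rational point of $X_{k'}$. The hypotheses pass to $(X_{k'},x')$ by
flat base change. The fibre of the affinisation of $X_{k'}$ through $x'$ is the
geometric fibre $X\times_A\Spec k'$ of $f$ over $\p$. So we may assume that $k$
is algebraically closed and $x\in X(k)$. The reduced fibre through $x$ is small
by Proposition~\ref{prop:fibre}. By Corollaries~\ref{cor:roots} and
\ref{cor:point} it is a point.
\end{proof}

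\begin{theo}\label{theo:hodge}
A smooth variety is affine if and only if it satisfies \textup{(V)} and
\textup{(F)}.
\end{theo}

\begin{proof}
Affine varieties satisfy both conditions. The converse follows from
Theorem~\ref{theo:local} and Lemma~\ref{lemm:qf}.
\end{proof}

This proves Corollary~\ref{cor:parallel} as well. To obtain a criterion without
any finiteness hypothesis we pass to the frame bundle.

\begin{theo}\label{theo:tensor}
A smooth variety $X$ of pure dimension $n$ is affine if and only if the bundles
\begin{equation}\label{eq:tensors}
\Omega^{j_1}\otimes\dots\otimes\Omega^{j_r}\otimes(\Omega^n)^{\otimes-m},
\qquad r,m,j_1,\dots,j_r\geq0,
\end{equation}
are all acyclic.
\end{theo}

\begin{proof}
Only sufficiency needs proof, and we may assume that $k$ is algebraically closed.
Call a vector bundle \emph{good} if its tensor product with each of the bundles
\eqref{eq:tensors} is acyclic. By hypothesis $\OO_X$ is good. If $\sF$ is good,
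so is $\sF\otimes\Omega^j$. For $a\geq1$ the Koszul complex
\[
0\to\Omega^a\to\Omega^{a-1}\otimes\Sym^1\Omega^1\to\dots\to
\Omega^1\otimes\Sym^{a-1}\Omega^1\to\Sym^a\Omega^1\to0
\]
is exact, and a sheaf with a finite left resolution by acyclic sheaves is
acyclic. By induction on $a$, if $\sF$ is good then so is
$\sF\otimes\Sym^a\Omega^1$. Hence all of the bundles
$\Sym^{a_1}\Omega^1\otimes\dots\otimes\Sym^{a_n}\Omega^1$ are good. Their direct
sum is the algebra $\sS=\Sym((\Omega^1)^{\oplus n})$.

Let $\pi\colon P\to X$ be the $GL_n$-torsor of frames of the tangent bundle. It
is the open subscheme of the relative spectrum of $\sS$ on which the determinant
$\Omega^n\to\sS$ is invertible. So
\[
\pi_*\OO_P=\varinjlim_m\ \sS\otimes(\Omega^n)^{\otimes-m}.
\]
Since $\pi$ is affine, $\OO_P$ is acyclic. In the exact sequence
\[
0\to\pi^*\Omega^1_X\to\Omega^1_P\to\Omega^1_{P/X}\to0
\]
the outer terms are free, and the sequence splits because $H^1(P,\OO)=0$. By
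Corollary~\ref{cor:parallel}, $P$ is affine.

When a reductive group acts on an affine variety, in any characteristic, disjoint
closed invariant subsets are separated by an invariant function,
\cite[Appendix to Ch.~1]{MFK94}. The fibres of $\pi$ over closed points are such
subsets, and $\OO(P)^{GL_n}=A$. So $A$ separates the closed points of $X$, and
$X$ is affine by Lemma~\ref{lemm:qf}.
\end{proof}

\begin{cor}\label{cor:arithmetic}
Let $R$ be a finitely generated ring or a Noetherian $\FF_p$-algebra. Then
Theorems~\ref{theo:hodge} and \ref{theo:tensor} hold for smooth separated
$R$-schemes of finite type, with forms and dimensions taken relative to $R$.
\end{cor}

\begin{proof}
Suppose that $X$ satisfies the conditions of either theorem. A closed point
$x\in X$ lies over a point $s\in\Spec R$ whose residue field $\kappa$ has
positive characteristic. By Recollection~\ref{reco:aff}\eqref{item:bc} the
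structure sheaf of $X_s$ is acyclic, and $\OO(X_s)=A\otimes_R\kappa$. By
Lemma~\ref{lemm:qf} it is enough to show that $X_s$ is affine, because then $f$
is an isomorphism over $s$.

For Theorem~\ref{theo:tensor} the hypothesis passes to $X_s$ by
Recollection~\ref{reco:aff}\eqref{item:bc}. The same is true for
Theorem~\ref{theo:hodge}, provided that over $R$ we read \textup{(V)} as saying
that both $\OO$ and $\Omega^1$ are acyclic. This is the sense in which the
corollary, and the remark on it in the introduction, are to be understood.
\end{proof}

For de Rham cohomology, Witt vectors of length two take the place of condition
(F).

\begin{theo}\label{theo:dR}
A nonempty smooth variety $X$ with $H^1_{\dR}(X)=H^2_{\dR}(X)=0$ has dimension
zero.
\end{theo}

\begin{proof}
We may assume that $k$ is algebraically closed and $X$ is connected. The two
spectral sequences of the de Rham complex show that $H^0(X,Z^1)/dA$ and
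$H^1(X,\OO^p)\cong H^1(X,\OO)$ inject into $H^1_{\dR}(X)$, so both vanish. For
$a\in A$ the closed form $a^{p-1}da$ is therefore exact, and
$da=C(a^{p-1}da)=0$. Thus $A=A^p$. Only the constants of the function field of
$X$ have $p^e$th roots for all $e$, so $A=k$. It follows that $H^0(X,Z^1)=0$.
Moreover $H^1(X,W_n\OO)=0$ for all $n$, so $X$ is small. By
Corollary~\ref{cor:point} it remains to show that every line bundle $L$ on $X$ is
a $p$th power.

The de Rham--Witt complex $W_2\Omega^\bullet$ computes crystalline cohomology
over $W_2(k)$, \cite[II.1.4]{Ill79}. The group $H^2_{\crys}(X/W_2(k))$ sits in an
exact sequence between two copies of $H^2_{\dR}(X)$, so it vanishes. Together
with $H^1(X,W_2\OO)=0$ this gives $\HH^2(X,W_2\Omega^{\geq1})=0$. Let
$\widetilde Z\subseteq W_2\Omega^1$ be the sheaf of closed forms. It is the
lowest cohomology sheaf of $W_2\Omega^{\geq1}$, so $H^1(X,\widetilde Z)$ injects
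into $\HH^2(X,W_2\Omega^{\geq1})$ and also vanishes. If $g_{uv}$ are transition
functions for $L$, we can therefore write
$\dlog[g_{uv}]=\widetilde\alpha_u-\widetilde\alpha_v$ with the
$\widetilde\alpha_u$ closed.

Let $\varphi,\rho\colon W_2\Omega^1\to\Omega^1$ be the de Rham--Witt Frobenius
and the restriction. Both send $\dlog[g]$ to $\dlog g$. The map $\varphi$ lands
in $Z^1$ and satisfies $C\varphi=\rho$, \cite[I.3.3]{Ill79}, and $\rho$ preserves
closed forms. So the forms $\varphi\widetilde\alpha_u-\rho\widetilde\alpha_u$ glue
to an element of $H^0(X,Z^1)=0$. Hence the forms
$\alpha_u=\varphi\widetilde\alpha_u$ satisfy the hypotheses of
Lemma~\ref{lemm:root}.
\end{proof}

\section{Post-script}\label{sec:post}

We close with some comments on the hypotheses.

\begin{exam}
Let $X$ be the universal vector extension of a complex elliptic curve. It
satisfies \eqref{eq:hodge} and is not affine, \cite{MK93}. It is an algebraic
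group, so $\Omega^1$ is free. Thus Theorems~\ref{theo:A} and \ref{theo:B} and
Corollary~\ref{cor:parallel} all fail in characteristic zero. Affine space shows
that Theorem~\ref{theo:C} fails too.
\end{exam}

\begin{exam}
The projective line satisfies every condition of Theorem~\ref{theo:B} except
$H^1(\Omega^1)=0$. For $i\geq2$, the variety $\mathbb{A}^{i+1}\setminus\{0\}$
satisfies every condition except $H^i(\OO)=0$ for that one value of $i$.
\end{exam}

The remaining statements restrict what could happen if (F) fails. The first says
that finite rank is already enough to produce many functions.

\begin{prop}
Let $X$ be a connected smooth variety satisfying \textup{(V)}. If the $A$-module
$H^0(X,\Omega^1)$ has finite rank, then $A$ contains $\dim X$ algebraically
independent functions.
\end{prop}

\begin{proof}
By Theorem~\ref{theo:local} the generic fibre of $f$ is a point. So the function
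field of $X$ is algebraic over the fraction field of $A$.
\end{proof}

\begin{prop}\label{prop:twoforms}
Let $k$ be algebraically closed, and let $X$ be a smooth variety of positive
dimension which satisfies \eqref{eq:hodge} and has $\OO(X)=k$. Then $X$ carries a
$1$-form which is not closed, and $H^0(X,\Omega^2)$ is infinite dimensional.
\end{prop}

\begin{proof}
Suppose that every element of $M=H^0(X,\Omega^1)$ is closed. By \eqref{eq:B} we
have $H^0(X,B^1)=0$, so $C\colon M\to M$ is injective. Let $U$ be the smooth locus
of a normal compactification of $X$, and let $D$ be the sum of the prime divisors
in $U\setminus X$. The spaces $M_m=H^0(U,\Omega^1(mD))$ are finite dimensional,
and their union is $M$. The rule $C(a^p\beta)=aC(\beta)$ shows that
$C(M_{pm})\subseteq M_m$. So $\dim M_{p^e}\leq\dim M_1$ for all $e$, and $M=M_1$.
By Theorem~\ref{theo:hodge}, $X$ is affine. This is impossible, so the first
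claim holds.

By \eqref{eq:B} and \eqref{eq:Z} the sheaves $B^1$ and $Z^1$ are acyclic. Hence
so is $B^2=\Omega^1/Z^1$, and $C\colon H^0(X,Z^2)\to H^0(X,\Omega^2)$ is
surjective. If $H^0(X,\Omega^2)$ were finite dimensional, this map would be
injective. Then $H^0(X,B^2)=0$, contradicting the first claim.
\end{proof}

\begin{cor}
A smooth surface in characteristic $p>0$ which has trivial canonical bundle and
satisfies \eqref{eq:hodge} is affine.
\end{cor}

\begin{proof}
We may assume that $k$ is algebraically closed and $X$ is connected. As
$H^2(X,\Omega^2)=0$, the surface $X$ is not proper. So $H^2(X,\sF)=0$ for every
coherent $\sF$, \cite{Kle67}. Suppose that $\nu\colon\Gamma\to X$ is the
normalisation of a proper curve in $X$. The map
$\Omega^1_X\to\nu_*\Omega^1_\Gamma$ has cokernel of finite length, so
$H^1(X,\Omega^1)$ surjects onto $H^1(\Gamma,\Omega^1)\neq0$. Hence $X$ contains no
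proper curve.

If $A=k$ then $H^0(X,\Omega^2)=k$, contradicting
Proposition~\ref{prop:twoforms}. So the reduced fibre $Z$ of $f$ through a closed
point has dimension at most one. It contains no proper curve, so it is affine. By
Proposition~\ref{prop:fibre} it is a point, and Lemma~\ref{lemm:qf} applies.
\end{proof}

\appendix

\section{Alterations and descent}\label{app:descent}

In both appendices $k$ is algebraically closed of characteristic $p>0$.

\begin{theo}[de Jong, {\cite[Thm.~4.1]{dJ96}}]\label{theo:dJ}
Every integral variety receives a proper surjective morphism from a dense open
subscheme of a smooth connected projective variety.
\end{theo}

\begin{lemm}\label{lemm:descent}
Let $\pi\colon Z_0\to Z$ be a proper surjection of reduced varieties.
\begin{enumerate}
\item Let $g\colon Z_0\to T$ be a morphism of varieties which is constant on the
fibres of $Z_0(k)\to Z(k)$. Then for some $e$ the composite of $g$ with the
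relative Frobenius $T\to T^{(p^e)}$ factors through $\pi$.
\item Suppose that $H^1_{\et}(Z,\FF_p)=0$. Then every locally constant cocycle
$c\colon Z_0\times_ZZ_0\to\FF_p$ has the form $c(y,y')=b(y)-b(y')$ with $b$
locally constant on $Z_0$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) The two pullbacks of $g$ to $(Z_0\times_ZZ_0)_{\red}$ agree, because they
agree on $k$-points. The perfection of $\pi$ is a $v$-covering, and the
$v$-topology on perfect schemes is subcanonical, \cite[\S4]{BS17}. So $g$
descends to a morphism from the perfection of $Z$ to $T$. As $T$ is of finite
type, this morphism is defined at a finite stage of the perfection. Twisting by
the corresponding power of Frobenius gives the claim.

(2) The cocycle is a descent datum on the trivial $\FF_p$-torsor over $Z_0$.
Finite \'etale coverings satisfy effective descent along proper surjections,
\cite[IX.4.12]{SGA1}. The resulting torsor on $Z$ is trivial, and a section of it
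provides $b$.
\end{proof}

\section{A Witt vector cohomology calculation}\label{app:witt}

\begin{lemm}\label{lemm:witt}
Let $\Gamma\to B$ be a nonconstant morphism from a smooth connected projective
curve to an abelian variety. Then no single power $F^e$ kills the image of
$H^1(B,W_n\OO)\to H^1(\Gamma,W_n\OO)$ for all $n$.
\end{lemm}

\begin{proof}
Suppose that $F^e$ does, and pass to the limit over $n$. The image of
$H^1(B,W\OO)\to H^1(\Gamma,W\OO)$ is then killed by $V^eF^e=p^e$. For a smooth
proper variety, $H^1(-,W\OO)_\QQ$ is functorially the part of $H^1_{\crys}(-)_\QQ$
of slope less than one, \cite[II.3.5]{Ill79}. So the image of
$H^1_{\crys}(B)_\QQ\to H^1_{\crys}(\Gamma)_\QQ$ has no slope less than one.

But this image is isomorphic to $H^1_{\crys}(B_1)_\QQ$, where $B_1\neq0$ is the
image of the Jacobian of $\Gamma$ in $B$. The slopes of an abelian variety are
symmetric about $1/2$, so we have a contradiction.
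\end{proof}

\end{document}
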